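\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=85pt]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tf}{\tilde f}
\newtheorem*{theorem}{Theorem}
\newtheorem*{falconer}{Falconer's theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Stable intersections of Cantor sets]
{A short proof that the dimension constraint for stable intersections
of Cantor sets is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nassiri and Zareh Bidaki proved that for all $p,q\in(0,d)$ with $p+q>d$ there
are regular Cantor sets in $\R^d$, of dimensions $p$ and $q$, with
$C^{1+\alpha}$-stable intersection. We give a short direct proof of this
theorem and its refinements. We find a point of intersection by choosing
pieces alternately from the two sets, using only the chain rule and the
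contraction principle. No intersection criterion or limit geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}

If the upper box dimensions of two compact sets in $\R^d$ add up to less than
$d$, an arbitrarily small translation separates them. In the other direction,
Newhouse \cite{Ne} found regular Cantor sets on the line that no small smooth
perturbation can separate. Moreira and Yoccoz \cite{MY} showed that typical
pairs on the line with dimension sum greater than $1$ have translates with
this property; see \cite{AMZ} for conformal Cantor sets in $\C$. For $d\ge2$,
Asaoka \cite{As} used blenders to build $C^1$-stable intersections, in a
regime where the integer parts of the dimensions add up to at least $d$.
Nassiri and Zareh Bidaki extended the Moreira--Yoccoz criterion to $\R^d$ in
\cite{NZ1}. They used it in \cite[Theorems A and B]{NZ2} to realize every pair
of dimensions with sum greater than $d$. Theirs is the only earlier proof of
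this result that we know. We give a simpler one.

\subsection*{Definitions}
We use Euclidean and operator norms, and $B$ is the closed unit ball of $\R^d$.
An \emph{affine system} on $B$ is a finite family of at least two invertible
affine contractions $f_i\colon B\to\operatorname{int}B$ whose images, the
\emph{pieces}, are disjoint. Systems on other balls are defined in the same
way. The \emph{attractor} is the unique nonempty compact set
$K=\bigcup_i f_i(K)$. It is an affine regular Cantor set in the sense of
\cite{NZ1,NZ2}: its symbolic type is a full shift, and its expanding map $g$
equals $f_i^{-1}$ near $f_i(B)$.

Let $0<\alpha\le1$. A \emph{$\delta$-perturbation} of $(f_i)$ is a family of
$C^1$ maps $\tf_i$ such that, for all $x,y\in B$,
\begin{equation}\label{pert}
\begin{gathered}
|\tf_i(x)-f_i(x)|\le\delta,\qquad \|D\tf_i(x)-Df_i\|\le\delta,\\
\|D\tf_i(x)-D\tf_i(y)\|\le\delta|x-y|^\alpha .
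\end{gathered}
\end{equation}
For small $\delta$ these maps contract $B$ into itself, so they have an
attractor $\tilde K$. Two affine Cantor sets have \emph{$C^{1+\alpha}$-stable
intersection} if, for some $\delta>0$, the attractors of any
$\delta$-perturbations of their systems meet. In \cite{NZ1,NZ2} one perturbs
$g$ instead. This is covered: by the inverse function theorem, a
$C^{1+\alpha}$-small perturbation of $g$ has inverse branches satisfying
\eqref{pert}, and its Cantor set is their attractor.

Call $K$ \emph{$\varepsilon$-thin} if
\[
\max_i\operatorname{diam}f_i(B)\le
\varepsilon\min_{i\ne j}\operatorname{dist}\bigl(f_i(B),f_j(B)\bigr).
\]
On the line this forces the Newhouse thickness to be at most $\varepsilon$.
In \cite[\S5]{NZ2}, small thickness is likewise measured by the ratio of
pieces to gaps, in the one-dimensional factors of the construction.

\begin{theorem}
Let $d\ge1$, let $p,q\in(0,d)$ with $p+q>d$, and let $\alpha\in(0,1]$. There
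are affine regular Cantor sets $K,K'\subset\R^d$ with $C^{1+\alpha}$-stable
intersection such that
\[
\dim_HK=\dim_BK=p,\qquad \dim_HK'=\dim_BK'=q .
\]
Given $L\in\mathrm{GL}(d,\R)$ and $\varepsilon>0$, they can be chosen with the
following properties.
\begin{enumerate}
\item[(a)] Both sets are $\varepsilon$-thin, and on each piece the derivative
of the expanding map is within $\varepsilon$ of a positive multiple of $L$.
\item[(b)] If $L=I$, the same pair works for all $\alpha\in(0,1]$.
\end{enumerate}
If $\R^d=\C^n$ and $L$ is complex linear, the same statement holds for complex
affine systems and holomorphic perturbations.
\end{theorem}

This contains Theorems A and B of \cite{NZ2}. Apart from the uniformity in
$\alpha$ made explicit in (b), what is new is the proof. For Theorem A the
reader may take $L=I$ throughout, so that $\kappa=1$ and $T=\lambda I$ below.

\subsection*{The idea}
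Spread about $\lambda^{-s}$ pieces of size about $\lambda$ evenly in a ball.
They are roughly $\lambda^{s/d}$-dense, and they generate a Cantor set of
dimension about $s$. Do this for $s=p$ and for $s=q$, and shrink the second
ball to size about $\lambda^{p/d}$. It is then just large enough to contain a
piece of the first set. That piece has size about $\lambda$, so it contains a
piece of the second set, because those are now $\lambda^{(p+q)/d}$-dense and
$p+q>d$. We are back in the initial position at scale $\lambda$, and can
repeat.

After a perturbation, the chosen pieces may drift away from their intended
size and shape. To prevent this we supply each piece in a bounded number of
variants, with slightly different linear parts, and always choose a variant
that corrects the drift. Correcting linear parts by a finite family of
matrices is an idea of \cite{FNR,NZ1,NZ2}, and choosing pieces alternately is
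familiar from gap lemmas \cite{Ne,Bi,Ya}. The simplification comes from
correcting each Cantor set \emph{separately}, against one fixed linear model.
The two sets then interact only through the distance between two points.

The proof in \cite{NZ2} uses a one-dimensional construction with a system of
parameter constraints, a covering lemma in Lie groups, the criterion of
\cite{NZ1} (which rests on a theory of limit geometries), the continuity
theorem of Feng and Shmerkin \cite{FS}, and Falconer's formula for the
dimension of typical self-affine sets. We keep only the last of these. It
serves to make the dimensions exactly $p$ and $q$, and plays no part in the
intersection argument.

\section{The Cantor sets}\label{sec:sets}

Let $0<s<d$ and $m=\lceil s\rceil$. For a matrix $A$ with singular values
$\sigma_1\ge\dots\ge\sigma_d>0$ put
$\varphi^s(A)=\sigma_1\cdots\sigma_{m-1}\sigma_m^{s-m+1}$. This function is
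submultiplicative, so for a finite family of invertible matrices $A_i$ the
limit
\[
\Lambda=\lim_{k\to\infty}\Bigl(\sum_{i_1,\dots,i_k}
\varphi^s(A_{i_1}\cdots A_{i_k})\Bigr)^{1/k}
\]
exists. Since $\sigma_d(A)^s\le\varphi^s(A)\le\|A\|^s$, we have
\begin{equation}\label{crude}
\sum_i\sigma_d(A_i)^s\le\Lambda\le\sum_i\|A_i\|^s .
\end{equation}

\begin{falconer}[\cite{Fa1}; see also {\cite[\S9.4]{Fa2}}]
Suppose that $\|A_i\|<1/3$ for all $i$ and that $\Lambda=1$. Then, for
Lebesgue almost every family of vectors $(a_i)$, the attractor of the maps
$x\mapsto A_ix+a_i$ has Hausdorff and box dimension $s$.
\end{falconer}

Put $\kappa=\|L\|\,\|L^{-1}\|\ge1$. Fix matrices $X_1,\dots,X_N$ of norm at
most $\kappa$ such that every matrix of norm at most $\kappa$ is within $1/4$
of one of them. Put $b=4(N+1)$. For parameters $0<\lambda<1$ and
$0<\eta\le1/(4\kappa^2)$ define
\[
T=\lambda\frac{L^{-1}}{\|L^{-1}\|},\qquad
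T_c=T(I-\eta X_c)\quad(1\le c\le N),\qquad
\rho_s=b\lambda^{s/d}.
\]
Thus $\|T\|=\lambda$ and $\|T^{-1}\|=\kappa/\lambda$, and each $T_c$ is
invertible with $\|T_c\|\le2\lambda$.

\begin{lemma}\label{sets}
Let $0<s<d$. If $\lambda$ is small enough, then for every
$\eta\in(0,1/(4\kappa^2)]$ there is an affine system $(f_i)$ on $B$ such that:
\begin{enumerate}
\item[(i)] each $Df_i$ is one of $T_1,\dots,T_N$ or a positive multiple of $T$;
\item[(ii)] for every $\xi\in\frac12B$ and $c\in\{1,\dots,N\}$ there is an $i$
with $Df_i=T_c$ and $|f_i(0)-\xi|\le2\rho_s$;
\item[(iii)] the attractor is $\varepsilon$-thin and has Hausdorff and box
dimension $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_s$, and take $\lambda$ so small that $\rho\le1/4$. Let $Z$ be
a maximal $\rho$-separated subset of $\frac12B$. It is $\rho$-dense in
$\frac12B$, and comparing volumes gives $(2\rho)^{-d}\le\#Z\le(2/\rho)^d$.

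To tune the dimension we add one more linear part, $T_0=tT$, where
$1\le t\le\tau:=\kappa(2b)^{d/s}$. Fix a unit vector $e$. The system is
\[
f_{z,c}(x)=T_cx+a_{z,c}\qquad(z\in Z,\ 0\le c\le N),
\]
where $a_{z,c}$ is any point within $\rho/(8N)$ of $z+\frac{c\rho}{2N}e$. Then
(i) holds, and (ii) holds because $|a_{z,c}-z|\le\rho$.

The points $a_{z,c}$ lie in $\frac34B$ and are $\rho/(4N)$-separated. The
piece $f_{z,c}(B)$ lies within $\tau\lambda$ of $a_{z,c}$. Since $s<d$, we
have $\tau\lambda/\rho\to0$ as $\lambda\to0$. So for small $\lambda$,
uniformly in $\eta$, $t$ and the $a_{z,c}$, this is an $\varepsilon$-thin
affine system whose linear parts have norm less than $1/3$.

Let $\Lambda(t)$ be the limit $\Lambda$ for these linear parts. As $\varphi^s$
is homogeneous of degree $s$, we have
$\Lambda(t)\le\Lambda(t')\le(t'/t)^s\Lambda(t)$ for $t\le t'$, so $\Lambda(t)$
is continuous. By \eqref{crude} and $\rho^d=b^d\lambda^s$,
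\[
\Lambda(1)\le(N+1)\Bigl(\frac2\rho\Bigr)^d(2\lambda)^s
\le(N+1)\Bigl(\frac4b\Bigr)^d\le1,\qquad
\Lambda(\tau)\ge(2\rho)^{-d}\Bigl(\frac{\tau\lambda}{\kappa}\Bigr)^s=1 .
\]
Fix $t$ with $\Lambda(t)=1$. By Falconer's theorem, almost every allowed
choice of the $a_{z,c}$ gives (iii).
\end{proof}

\begin{remark}
The system has $\asymp\lambda^{-s}$ maps, with disjoint images and all
singular values $\asymp\lambda$. So even without Falconer's theorem, the
elementary bounds \cite[Propositions 9.6 and 9.7]{Fa2} show that its dimension
is $s+O(1/|\log\lambda|)$.
\end{remark}

\section{Approaching a target with an undistorted piece}

Fix a system from Lemma~\ref{sets}, and let $(\tf_i)$ be a
$\delta$-perturbation of it, with attractor $\tilde K$. For a word
$u=i_1\dots i_k$ put
\[
\tf_u=\tf_{i_1}\circ\dots\circ\tf_{i_k},\qquad h_u=T^{-k}\circ\tf_u .
\]
Call $u$ \emph{good} if $h=h_u$ satisfies, for all $x,y\in B$,
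\begin{align}
\|Dh(x)-I\|&\le\eta,\label{G1}\\
\|Dh(x)Dh(y)^{-1}-I\|&\le\sqrt\delta\,|h(x)-h(y)|^\alpha.\label{G2}
\end{align}
The empty word, for which $h$ is the identity, is good. We measure distances
at level $k$ with the norm $|x|_k=|T^{-k}x|$.

\begin{lemma}\label{step}
Suppose that $\kappa\lambda^\alpha<1$. For all small enough $\delta>0$, every
$\delta$-perturbation has the following property. If $u$ is a good word of
length $k\ge0$ and $w\in\R^d$ satisfies $|w-\tf_u(0)|_k\le1/4$, then there is
a letter $i$ such that $ui$ is good and $|w-\tf_{ui}(0)|_k\le3\rho_s$.
\end{lemma}

\begin{proof}
Constants in $O(\cdot)$ depend only on $T$ and the unperturbed system; they do
not depend on $\delta$, the perturbation, $u$ or $w$. Write $h=h_u$. By
\eqref{G1} and $\eta\le1/4$, the matrices $Dh(x)^{\pm1}$ have norm at most
$2$, and $h-\mathrm{id}$ is $\frac14$-Lipschitz. Hence
\begin{equation}\label{lip}
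\tfrac34|x-y|\le|h(x)-h(y)|\le\tfrac54|x-y| .
\end{equation}

\emph{Choice of the linear part.}
Fix a point $o\in\tilde K$. By \eqref{G1}, $T^{-1}Dh(o)T=I+\eta Y$ with
$\|Y\|\le\kappa$. Choose $c$ with $\|Y-X_c\|\le1/4$. Then
\begin{equation}\label{steer}
\|T^{-1}Dh(o)T_c-I\|=\|\eta(Y-X_c)-\eta^2YX_c\|
\le\frac\eta4+\eta^2\kappa^2\le\frac\eta2 .
\end{equation}

\emph{Choice of the position.}
The map $x\mapsto x-h(x)+T^{-k}w$ is $\frac14$-Lipschitz and sends $0$ into
$\frac14B$. It therefore maps $\frac12B$ into itself and has a fixed point
$\xi$ there, so $h(\xi)=T^{-k}w$. Take the letter $i$ given by
Lemma~\ref{sets}(ii) for $\xi$ and $c$. For small $\delta$,
\[
|w-\tf_{ui}(0)|_k=|h(\xi)-h(\tf_i(0))|\le\tfrac54(2\rho_s+\delta)\le3\rho_s .
\]

\emph{The word $ui$ is good.}
Write $H=h_{ui}=T^{-1}\circ h\circ\tf_i$, and put $\bar x=\tf_i(x)$ and
$\bar y=\tf_i(y)$ for $x,y\in B$. By \eqref{G2} and \eqref{lip},
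$Dh(\bar x)=Dh(o)+O(\sqrt\delta)$. Hence
\[
DH(x)=T^{-1}Dh(\bar x)D\tf_i(x)=T^{-1}Dh(o)T_c+O(\sqrt\delta).
\]
By \eqref{steer}, $H$ satisfies \eqref{G1} for small $\delta$, and therefore
also \eqref{lip}.

Next, \eqref{pert} gives $D\tf_i(x)D\tf_i(y)^{-1}=I+O(\delta|x-y|^\alpha)$, so
\[
DH(x)DH(y)^{-1}-I
=T^{-1}\bigl(Dh(\bar x)Dh(\bar y)^{-1}-I\bigr)T+O(\delta|x-y|^\alpha).
\]
We have $|h(\bar x)-h(\bar y)|=|T(H(x)-H(y))|\le\lambda|H(x)-H(y)|$ and
$|x-y|\le\frac43|H(x)-H(y)|$. Thus \eqref{G2} for $h$ gives
\[
\|DH(x)DH(y)^{-1}-I\|
\le\bigl(\kappa\lambda^\alpha\sqrt\delta+O(\delta)\bigr)|H(x)-H(y)|^\alpha .
\]
Since $\kappa\lambda^\alpha<1$, this proves \eqref{G2} for $H$ when $\delta$
is small.
\end{proof}

\section{Proof of the theorem}

Choose $\lambda$ so small that Lemma~\ref{sets} applies to $s=p$ and $s=q$,
and that
\begin{equation}\label{lambda}
\kappa\lambda^\alpha<1,\qquad 144\,\kappa\rho_p\rho_q\le\lambda .
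\end{equation}
This is possible because $\rho_p\rho_q=b^2\lambda^{(p+q)/d}$ and $p+q>d$. Then
choose $\eta$ so small that $\|T_c^{-1}-T^{-1}\|<\varepsilon$ for
$1\le c\le N$. Let $(f_i)$ and $(f'_j)$ be the resulting systems, with
attractors $K_p$ and $K_q$, and set
\[
K=K_p,\qquad K'=rK_q,\qquad\text{where } r=12\rho_p .
\]
The system of $K'$ consists of the maps $x\mapsto rf'_j(x/r)$ on $rB$. This
rescaling preserves dimensions, thinness and linear parts, and $T^{-1}$ is a
positive multiple of $L$. So $K$ and $K'$ have the required dimensions and
satisfy (a).

Take $\delta$ so small that Lemma~\ref{step} applies to both $(f_i)$ and
$(f'_j)$. Let $(\tf_i)$ and $(\tf'_j)$ be $\delta$-perturbations of them, with
attractors $\tilde K_p$ and $\tilde K_q$. Every small enough perturbation of
$K'$ has the form $r\tilde K_q$, so it suffices to show that $\tilde K_p$
meets $r\tilde K_q$.

We construct words $u_k$ and $v_k$ of length $k$, good for the first and the
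second system respectively, such that the points $x_k=\tf_{u_k}(0)$ and
$y_k=\tf'_{v_k}(0)$ satisfy
\begin{equation}\label{close}
|x_k-ry_k|_k\le\tfrac14 .
\end{equation}
For $k=0$ take the empty words. Given $u_k$ and $v_k$, apply Lemma~\ref{step}
to the first system with target $w=ry_k$. It extends $u_k$ to a good word
$u_{k+1}$ with
\[
|x_{k+1}-ry_k|_k\le3\rho_p=r/4 .
\]
We may therefore apply Lemma~\ref{step} to the second system with target
$w=x_{k+1}/r$. It extends $v_k$ to a good word $v_{k+1}$ with
$|x_{k+1}-ry_{k+1}|_k\le3r\rho_q=36\rho_p\rho_q$. By \eqref{lambda},
\[
|x_{k+1}-ry_{k+1}|_{k+1}\le\frac\kappa\lambda\cdot36\rho_p\rho_q\le\frac14 ,
\]
which completes the induction.

Each word extends the previous one, so $x_k$ converges to a point
$x\in\tilde K_p$ and $y_k$ converges to a point $y\in\tilde K_q$. By
\eqref{close}, $|x_k-ry_k|\le\lambda^k/4$. Hence $x=ry$, and the intersection
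is $C^{1+\alpha}$-stable.

The exponent $\alpha$ entered the construction of $K$ and $K'$ only through
the inequality $\kappa\lambda^\alpha<1$. When $L=I$ this holds for every
$\alpha>0$, which proves (b).

In the complex case, choose the $X_c$ in Section~\ref{sec:sets} to be complex
matrices that are $\frac14$-dense among the complex matrices of norm at most
$\kappa$. The systems of Lemma~\ref{sets} are then complex affine. The density
of the $X_c$ was used only for the matrix $Y$ in Lemma~\ref{step}. Since
$o\in\tilde K$, the chain rule shows that $Y$ is complex linear whenever the
$D\tf_i$ are complex linear on $\tilde K$. This is the definition of a
holomorphic Cantor set in \cite{NZ1}, and it holds in particular when the
$\tf_i$ are holomorphic. The rest of the proof is unchanged. \qed

\end{document}
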